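\documentclass[12pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}

\numberwithin{equation}{section}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\im}{im}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}

\def\a{\alpha}
\def\b{\beta}
\def\g{\gamma}
\def\i{^{-1}}
\def\ZZ{\mathbb Z}
\def\NN{\mathbb N}
\def\FF{\mathbb F}
\def\cn{\mathcal N}
\def\cb{\mathcal B}

\begin{document}

\title{On the continuity of the scale function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the scale is continuous on the automorphism group of a totally disconnected locally compact group, unless some closed subgroup has $\FF_p((t))$ as a quotient. This characterizes the groups all of whose sections have continuous scale. We also prove that a coarsest group topology making the scale continuous need not exist, and that when it exists it need not extend to endomorphisms. These results answer the second of two questions of Willis, and the section-closed form of the first.
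\end{abstract}

\maketitle

\section{Introduction}

\subsection{} Let $G$ be a totally disconnected locally compact group, or {\it tdlc group} for short. Willis \cite{W1,W2} attached to each automorphism $\a$ of $G$ a positive integer $s(\a)$, its {\it scale}, which measures how far $\a$ must move a compact open subgroup. In \cite{W3} he extended the theory to endomorphisms. For a $p$-adic Lie group, Gl\"ockner \cite{Gl} expressed the scale through the eigenvalues on the Lie algebra. In general there is no Lie algebra, and the scale serves as a substitute for the absolute values of these eigenvalues. One therefore wants to know whether it is stable under perturbation.

By \cite{W1}, the scale of the inner automorphism defined by $g$ is a locally constant function of $g \in G$. On the whole of $\Aut(G)$, with its usual (Braconnier) topology, the scale can be discontinuous \cite[Example 1]{W4}. Willis lists the following problems as open in \cite[\S 1.1]{W5}.

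(1) For which tdlc groups $G$ is the scale continuous on $\Aut(G)$ in the Braconnier topology?

(2) What is the coarsest group topology on $\Aut(G)$ making the scale continuous? Can it be extended to the monoid $\End(G)$ in such a way that the scale remains continuous?

We solve (2), and we solve (1) for classes of groups that are closed under taking closed subgroups and quotients.

\subsection{}\label{def} All homomorphisms are continuous, and automorphisms are homeomorphisms. For subgroups $A, B$ of $G$ we put $d(A,B)=[A:A \cap B]$. The scale of $\a \in \End(G)$ is
$$s(\a)=\min\{d(\a(U),U);\ U \text{ is a compact open subgroup of } G\}.$$
A subgroup $U$ attaining the minimum is {\it minimizing} for $\a$.

The {\it Braconnier topology} is the group topology on $\Aut(G)$ in which the sets
$$\{\b;\ \b(x), \b\i(x) \in Wx \text{ for all } x \in C\},$$
with $C \subset G$ compact and $W$ a compact open subgroup, form a base of neighbourhoods of $1$. In this topology the evaluation map $\Aut(G) \times G \to G$ is continuous, and $\g \mapsto \g(U)$ is locally constant for every compact open subgroup $U$. We say that $G$ {\it has continuous scale} if $s$ is locally constant on $\Aut(G)$ in this topology.

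A {\it section} of $G$ is a quotient of a closed subgroup of $G$ by a closed normal subgroup of that subgroup. We regard $\FF_p((t))$ as an additive group. It is the product of the compact group $\FF_p^{\NN}$ and the discrete group $\FF_p^{(\NN)}$.

An {\it expanding triple} $(Q,K,\a)$ consists of a tdlc group $Q$, a compact open subgroup $K$ and an automorphism $\a$ of $Q$ such that $K \subset \a(K)$ and $Q=\bigcup_{n \ge 0} \a^n(K)$. We call a closed subgroup $H \subset Q$ {\it one-sided} if

(a) $\a(H)$ is a subgroup of finite index in $H$;

(b) the indices $[H \cap \a^a(K): H \cap \a^{a-1}(K)]$, $a \in \ZZ$, are not all equal.

\noindent For example, $\FF_p[t\i]$ is one-sided in $(\FF_p((t)), \FF_p[[t]], t\i)$.

\subsection{} Our first theorem says that every discontinuity of the scale involves one of the groups $\FF_p((t))$. No countability or compact generation is assumed.

\begin{theorem}\label{main}
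Let $G$ be a tdlc group. If $\FF_p((t))$ is not a section of $G$ for any prime $p$, then $G$ has continuous scale.
\end{theorem}

A section of a section is a section, and $\FF_p((t))$ does not have continuous scale (Lemma \ref{swap}). So we obtain the following characterization.

\begin{theorem}\label{main'}
All sections of a tdlc group $G$ have continuous scale if and only if none of the groups $\FF_p((t))$ is a section of $G$.
\end{theorem}

\begin{rem}
Theorem \ref{main} applies, for instance, if $G$ has a compact open subgroup whose closed pro-$p$ subgroups are topologically finitely generated for all $p$. Its converse fails for a single group: $\FF_p^\NN \times \ZZ^{(\NN)}$ maps onto $\FF_p((t))$, but has a characteristic compact open subgroup, so that $s=1$ on its automorphism group. Thus we determine the largest section-closed class of groups with continuous scale. We do not claim a group-by-group classification.
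\end{rem}

Both parts of problem (2) have negative answers. This is so whether or not the topology is required to refine the Braconnier topology.

\begin{theorem}\label{coarse}
There are a second countable tdlc group $G$ and group topologies $\tau_1, \tau_2$ on $\Aut(G)$, both finer than the Braconnier topology, such that $s$ is continuous for $\tau_1$ and for $\tau_2$, but for no group topology contained in both. In particular, there is no coarsest group topology on $\Aut(G)$ making $s$ continuous.
\end{theorem}

\begin{theorem}\label{endo}
There is a second countable tdlc group $G$ with the following properties.

{\rm (a)} Every automorphism has scale $1$. So the coarsest group topology making $s$ continuous is the indiscrete one, and the coarsest such refinement of the Braconnier topology is the Braconnier topology.

{\rm (b)} Neither of these two topologies is induced by a topology on $\End(G)$ for which $s$ is continuous and composition is separately continuous.
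\end{theorem}

The closest earlier result to Theorem \ref{main} is the theorem of Gl\"ockner and Willis \cite{GW} that the composition factors of a torsion locally compact contraction group are shifts over finite simple groups. It does not apply here, as the groups we meet need not be contraction groups. We borrow from Willis' construction of tidy subgroups \cite{W1} in \S\S 2--3. In \S 4 we adjust an automorphism by an inner one so that it respects Sylow subgroups, an idea found in Reid's local Sylow theory \cite{R}.

Theorem \ref{main} rests on two lemmas. The first turns a discontinuity into a subgroup. It is obtained by looking at the moment when a nearby automorphism stops expanding at the expected rate, and passing to the limit.

\begin{lemma}\label{limit}
Suppose that $s$ is not continuous at $\a \in \Aut(G)$ in the Braconnier topology. Then $G$ has a closed $\a$-stable subgroup $Q$ which belongs to an expanding triple $(Q,K,\a|_Q)$ with a one-sided subgroup.
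\end{lemma}

The second involves a single automorphism.

\begin{lemma}\label{section}
If an expanding triple $(Q,K,\a)$ has a one-sided subgroup, then $\FF_p((t))$ is a section of $Q$ for some prime $p$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{main}]
If $s$ is discontinuous at some point, take $Q$ as in Lemma \ref{limit}. By Lemma \ref{section}, some $\FF_p((t))$ is a section of $Q$, and hence of $G$.
\end{proof}

Theorems \ref{coarse} and \ref{endo} are proved in \S\S 5--6, which depend only on \S 2.

\section{Displacement of compact open subgroups}

The only result on the scale that we use without proof is M\"oller's formula (\cite[Theorem 7.7]{M}; see \cite[Proposition 18]{W3} for endomorphisms). For every $\g \in \End(G)$ and every compact open subgroup $U$,
\begin{equation}\label{moller}
s(\g)=\lim_{n \to \infty} d(\g^n(U),U)^{1/n}=\inf_{n \ge 1} d(\g^n(U),U)^{1/n}.
\end{equation}
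The limit is the infimum because the sequence $d(\g^n(U),U)$ is submultiplicative. If $U$ is minimizing for $\a \in \Aut(G)$, then $\g(U)=\a(U)$ for $\g$ near $\a$. Hence
\begin{equation}\label{usc}
s(\g) \le s(\a) \quad \text{for all $\g$ in a Braconnier neighbourhood of $\a$.}
\end{equation}

Fix $\g \in \Aut(G)$ and a compact open subgroup $U$. For integers $a \le b$ we set $U_{a,b}=\bigcap_{j=a}^b \g^j(U)$. We also set
$$U_+=\bigcap_{j \ge 0} \g^j(U), \qquad U_-=\bigcap_{j \le 0} \g^j(U), \qquad U_0=U_+ \cap U_-.$$
Then $\g\i(U_+) \subset U_+$, $\g(U_-) \subset U_-$ and $\g(U_0)=U_0$. For $n \ge 1$ let
$$i_n=[U_{1,n}:U_{0,n}]=d(U_{1,n},U).$$
We have $d(\g(U),U)=i_1 \ge i_2 \ge \cdots$. Applying $\g^a$ gives
\begin{equation}\label{step}
[U_{a+1,b}:U_{a,b}]=i_{b-a} \quad \text{for } a<b.
\end{equation}
The next lemma restates familiar properties of tidy subgroups \cite{W1,W2,M}.

\begin{lemma}\label{tidy}
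{\rm (a)} If the sequence $(i_n)$ is constant, then $U=U_+U_-$.

{\rm (b)} $U$ is minimizing for $\g$ if and only if $(i_n)$ is constant and $U \cap \g^n(U)=U_{0,n}$ for all $n \ge 1$.
\end{lemma}

\begin{proof}
(a) By \eqref{step}, $[U_{0,n}:U_{-n,n}]=i_1^n=[U:U_{-n,0}]$. Hence $U=U_{0,n}U_{-n,0}$ for all $n$. The assertion follows by compactness.

(b) By \eqref{step},
$$d(\g^n(U),U) \le [\g^n(U):U_{0,n}]=i_1 \cdots i_n \le i_1^n.$$
By \eqref{moller}, $s(\g)=i_1$ if and only if both inequalities are equalities for all $n$.
\end{proof}

That the scale can be discontinuous was shown in \cite{W4}. We need the following explicit instance. Let $V=\FF_p((t))^2$, which is isomorphic to $\FF_p((t))$ as a topological group. Put $x_j=(t^{-j},0)$ and $y_j=(0,t^j)$ for $j \in \ZZ$. Let $\a_0(f,g)=(t\i f,tg)$, so that $\a_0(x_j)=x_{j+1}$ and $\a_0(y_j)=y_{j+1}$. For $n \ge 1$ let $\b_n \in \Aut(V)$ interchange the coefficients of $x_n$ and $y_{-n}$.

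\begin{lemma}\label{swap}
We have $s(\a_0)=p$ and $s(\b_n\a_0)=1$, while $\b_n \to 1$ in the Braconnier topology.
\end{lemma}

\begin{proof}
Let $U=\FF_p[[t]]^2$. Then $d(\a_0^m(U),U)=p^m$, so $s(\a_0)=p$. The compact open subgroup generated by $U$, the $x_j$ with $0<j<n$ and the $y_j$ with $-n \le j<0$ is mapped into itself by $\b_n\a_0$. Finally, any compact set is fixed pointwise by $\b_n$ for large $n$.
\end{proof}

\section{Proof of Lemma \ref{limit}}

We first attach a chain of subgroups to each failure of minimality.

\begin{lemma}\label{chain}
Suppose that $U$ is not minimizing for $\g \in \Aut(G)$. Let $N$ be the least integer with $i_N>i_{N+1}$, or $N=\infty$ if there is none. Then there are closed subgroups $H_a \subset \g^a(U)$, indexed by the integers $a \le N$, such that

{\rm (i)} $H_a=H_{a+1} \cap \g^a(U)$ for $a<N$;

{\rm (ii)} $\g(H_a)$ is a subgroup of index at most $d(U,\g(U))$ in $H_{a+1}$ for $a<N$;

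{\rm (iii)} $[H_1:H_0]>[H_0:H_{-1}]$.
\end{lemma}

\begin{proof}
If $N<\infty$, put $H_a=U_{a,N}$. Then (i) is clear. For (ii), note that $H_{a+1} \subset \g^N(U)$ and $\g(H_a)=H_{a+1} \cap \g^{N+1}(U)$. By \eqref{step}, the two indices in (iii) are $i_N$ and $i_{N+1}$.

Now let $N=\infty$. By Lemma \ref{tidy}, we have $U=U_+U_-$, and there are $u \in U$ and $0<j<n$ such that
$$\g^n(u) \in U, \qquad \g^j(u) \notin U.$$
Multiplying $u$ on the right by an element of $U_-$, we may assume that $u \in U_+$. Write $\g^n(u)=v_+v_-$ with $v_\pm \in U_\pm$, and set
$$w=\g^{-n}(v_-)=\g^{-n}(v_+)\i u \in U_+ \cap \g^{-n}(U_-).$$
Since $\g^{j-n}(v_+) \in U$, we have $\g^j(w) \notin U$. Thus $w \notin U_0$.

The groups $U_+ \cap \g^{-m}(U_-)$ increase with $m$, and equal $U_0$ for $m=0$. So there is a largest $m \ge 0$ with $U_+ \cap \g^{-m}(U_-)=U_0$. Put
$$H_a=\g^a(U_+) \cap \g^{-m}(U_-).$$
Then (i) follows from $U_+=\g(U_+) \cap U$. We have $\g(H_a)=H_{a+1} \cap \g^{1-m}(U_-)$ and $\g(U_-)=U_- \cap \g(U)$, which gives (ii). Finally $H_{-1}=H_0=U_0$, whereas $H_1=\g(U_+ \cap \g^{-m-1}(U_-)) \neq U_0$. This gives (iii).
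\end{proof}

\begin{proof}[Proof of Lemma \ref{limit}]
Let $U$ be minimizing for $\a$, and put
$$K_a=\bigcap_{b \ge a} \a^b(U), \qquad K=K_0, \qquad Q=\bigcup_{a \in \ZZ} K_a.$$
By Lemma \ref{tidy}(b) we have $Q \cap U=K$. Hence $Q$ is closed in $G$, and $(Q,K,\a|_Q)$ is an expanding triple with $\a^a(K)=K_a$.

By \eqref{usc}, $\a$ lies in the closure of
$$\Omega=\{\g \in \Aut(G);\ \g(U)=\a(U),\ s(\g)<s(\a)\}.$$
Choose an ultrafilter on $\Omega$ that converges to $\a$. Limits and the words ``almost all'' refer to this ultrafilter. For $\g \in \Omega$ the subgroup $U$ is not minimizing, so Lemma \ref{chain} provides $N(\g)$ and subgroups $H_a^\g$.

For each $R$, almost all $\g$ satisfy $\g^b(U)=\a^b(U)$ for $|b| \le R$. For such $\g$ the numbers $i_1, \dots, i_R$ are the same as for $\a$, and so they are all equal. Hence $N(\g) \ge R$. In particular, for fixed $a \le b$, the group $H_a^\g$ is defined and contained in $\a^b(U)$ for almost all $\g$.

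It follows that each family $(x_\g)$ with $x_\g \in H_a^\g$ has a limit, which lies in $K_a$. These limits form a group. Let $H_a \subset K_a$ be its closure. A closed and open subset of $G$ contains $\lim x_\g$ if and only if it contains almost all $x_\g$. Therefore (i) gives
\begin{equation}\label{cut}
H_a=H_{a+1} \cap \a^a(U).
\end{equation}
For the same reason, a coset of $\a^a(U) \cap \a^{a+1}(U)$ in $\a^{a+1}(U)$ meets $H_{a+1}$ if and only if it meets almost all $H_{a+1}^\g$. There are finitely many such cosets, so $[H_{a+1}:H_a]=[H_{a+1}^\g:H_a^\g]$ for almost all $\g$. By (iii),
\begin{equation}\label{jump}
[H_1:H_0]>[H_0:H_{-1}].
\end{equation}

Since $\lim \g(x_\g)=\a(\lim x_\g)$, we get $\a(H_a) \subset H_{a+1}$ from (ii). Let $c=d(U,\a(U))$. Allowing repetitions, write $H_{a+1}^\g=\bigcup_{j=1}^c r_{j,\g}\, \g(H_a^\g)$, and let $r_j=\lim r_{j,\g}$. Every limit of a family in $(H_{a+1}^\g)$ lies in the closed set $\bigcup_j r_j \a(H_a)$. Hence
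\begin{equation}\label{bound}
[H_{a+1}:\a(H_a)] \le c.
\end{equation}

Let $H=\bigcup_a H_a$. By \eqref{cut}, $H \cap K_a=H_a$, so $H$ is closed in $Q$. By \eqref{bound}, $\a(H)$ has index at most $c$ in $H$. By \eqref{jump}, $H$ is one-sided.
\end{proof}

\section{Proof of Lemma \ref{section}}

Let $H$ be a one-sided subgroup in $(Q,K,\a)$. Put
$$K_a=\a^a(K), \qquad H_a=H \cap K_a, \qquad h_a=[H_a:H_{a-1}].$$
As $\a(H) \subset H$, the automorphism $\a$ induces an injection of coset spaces $H_a/H_{a-1} \to H_{a+1}/H_a$. So the sequence $(h_a)$ is non-decreasing. It is bounded by $[\a(K):K]$. After replacing $K$ by some $K_a$, we may assume that $h_a=r$ is independent of $a \ge 1$. The above injection is then a bijection for $a \ge 1$. Hence
\begin{equation}\label{fact}
H_{a+1}=\a(H_a) H_a=H_a\, \a(H_a) \quad \text{for } a \ge 1.
\end{equation}
We write $r_p$ for the largest power of $p$ dividing $r$. Indices of closed subgroups of profinite groups are understood as supernatural numbers.

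We begin by choosing the prime.

\begin{lemma}\label{prime}
There is a prime $p$ with the following property. For every $a$, there is an open normal subgroup $N$ of finite index in $H$ such that $p$ divides $[H:H_aN]$.
\end{lemma}

\begin{proof}
Suppose that, for some $a$, we have $H=\a^n(H)H_a$ for all $n \ge 0$. For $b>a$ we intersect with $K_b$ and get $H_b=\a^n(H_{b-n})H_a$. Therefore
$$h_b=d(\a^n(H_{b-n}),K_{b-1})=h_{b-n}.$$
So all the $h_b$ are equal, which is excluded by the definition of a one-sided subgroup.

Let $N_n$ be the kernel of the action of $H$ on the finite set $H/\a^n(H)$. We have shown that for every $a$ there is an $n$ with $H_aN_n \neq H$. Let $m=[H:\a(H)]$. Then $N_n/N_{n+1}$ embeds in a power of $\Sym(m)$, so the prime divisors of $[H:N_n]$ are at most $m$. Consequently one prime works for arbitrarily large $a$, and hence for all $a$.
\end{proof}

Next we construct a chain of Sylow subgroups that is compatible with a twist of $\a$. For $g \in Q$ let $\theta_g$ be the automorphism $x \mapsto g\a(x)g\i$. If $g \in H_1$, then $\theta_g(K_a)=K_{a+1}$ for all $a \ge 0$.

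\begin{lemma}\label{sylow}
For every prime $p$ there are $g \in H_1$ and Sylow $p$-subgroups $S_a$ of $H_a$, $a \ge 1$, such that $S_a \subset S_{a+1}$ and $\theta_g(S_a) \subset S_{a+1}$ for all $a \ge 1$.
\end{lemma}

\begin{proof}
Write $S_a$ as the conjugate of a fixed Sylow $p$-subgroup of $H_a$ by an element $c_a \in H_a$. Each of the required inclusions is a closed condition on the point $(g,c_1,c_2,\dots)$ of the compact space $H_1 \times \prod_{a \ge 1} H_a$. So it is enough to find $g$ and $S_1, \dots, S_R$ for any given $R \ge 2$.

Choose Sylow $p$-subgroups $S_{R-1} \subset S_R$ of $H_{R-1}$ and $H_R$. Since $\a(S_{R-1})$ is a pro-$p$ subgroup of $H_R$, there is a $g \in H_R$ with
\begin{equation}\label{top}
\theta_g(S_{R-1}) \subset S_R.
\end{equation}
Suppose that $g \in H_{a+1}$, where $1 \le a \le R-1$. By \eqref{fact}, $g=f\a(e)$ with $e,f \in H_a$. Then
$$e\,\theta_g(x)\,e\i=\theta_{ef}(exe\i) \quad \text{for all } x \in Q.$$
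So we may conjugate $S_{R-1}$ and $S_R$ by $e \in H_{R-1}$, and replace $g$ by $ef \in H_a$, without affecting \eqref{top}. After finitely many steps we have $g \in H_1$.

Put $S_a=S_R \cap K_a$ for $1 \le a \le R$. For $a=R-1$ this is the group already chosen, by its maximality. By \eqref{top}, $\theta_g(S_a) \subset S_{a+1}$ for $a<R$. Moreover, $\theta_g$ induces injections $S_a/S_{a-1} \to S_{a+1}/S_a$ for $1<a<R$. Hence
$$[S_{a+1}:S_a] \le [S_R:S_{R-1}]=r_p \quad \text{for } 1 \le a<R,$$
and so $[S_R:S_a] \le r_p^{R-a}$. Now compare the $p$-parts in
$$[H_R:S_R]\,[S_R:S_a]=r^{R-a}\,[H_a:S_a].$$
We see that $[H_a:S_a]$ is prime to $p$. Thus $S_a$ is a Sylow $p$-subgroup of $H_a$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{section}]
Take $p$ as in Lemma \ref{prime}, and take $\theta=\theta_g$ and the $S_a$ as in Lemma \ref{sylow}. Let $S=\bigcup_{a \ge 1} S_a$. For $a \ge 1$ we have $S \cap K_a=S_a$ and $[S_{a+1}:S_a]=r_p$. In particular $S$ is closed. Let $T$ be the closed subgroup generated by the commutators and $p$-th powers of elements of $S$. Then $\theta(S) \subset S$ and $\theta(T) \subset T$.

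We claim that
\begin{equation}\label{frattini}
TS_a \neq S \quad \text{for all } a \ge 1.
\end{equation}
Given $a$, choose $N$ as in Lemma \ref{prime}. For large $b$ the group $H_b$ maps onto $H/N$. So the image $P$ of $S$ in $H/N$ is a Sylow $p$-subgroup, and the image of $T$ is the Frattini subgroup of $P$. If $TS_a=S$, then $S_a$ maps onto $P$. Then $[H:H_aN]$ is prime to $p$, contrary to the choice of $N$. This proves \eqref{frattini}.

Let $t_a=[T \cap K_{a+1}:T \cap K_a]$ for $a \ge 1$. Then $t_a \le r_p$, and $(t_a)$ is non-decreasing because $\theta(T) \subset T$. If $t_a=r_p$, then $S_{b+1} \subset TS_b$ for all $b \ge a$, which contradicts \eqref{frattini}. So $t_a<r_p$ for all $a \ge 1$.

Let $A$ and $B$ be the closures of the increasing unions $\bigcup_{n \ge 1}\theta^{-n}(S)$ and $\bigcup_{n \ge 1}\theta^{-n}(T)$. Then $\theta(A)=A$ and $\theta(B)=B$. By continuity, $B$ contains all commutators and $p$-th powers of elements of $A$. So $L=A/B$ is an abelian tdlc group killed by $p$, on which $\theta$ induces an automorphism.

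A coset of $K_0$ in $K_1$ is open. Hence it meets $A$ if and only if it meets $\theta^{-n}(S)$ for large $n$, and likewise for $B$ and $T$. Applying $\theta^n$, we obtain
\begin{equation}\label{drop}
[A \cap K_1:A \cap K_0]=r_p>\max_{n \ge 1} t_n=[B \cap K_1:B \cap K_0].
\end{equation}
Let $C$ be the image of $A \cap K_0$ in $L$. It is compact and open, and it is contained in $\theta(C)$, the image of $A \cap K_1$. If $\theta(C)=C$, then $A \cap K_1=(B \cap K_1)(A \cap K_0)$, contrary to \eqref{drop}. So the groups $\theta^n(C)$, $n \in \ZZ$, increase strictly. It follows that both $C$ and $L/C$ are infinite.

An $\FF_p$-linear complement of the open subgroup $C$ is discrete, so $L \cong C \times L/C$. The compact group $C$ has $\FF_p^\NN$ as a quotient, and the discrete group $L/C$ has $\FF_p^{(\NN)}$ as a quotient. Therefore $\FF_p((t))$ is a quotient of $A$.
\end{proof}

\section{Proof of Theorem \ref{coarse}}

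We use the notation of Lemma \ref{swap}, with $p=2$ and $U=\FF_2[[t]]^2$. We shall enlarge $V$ so that $\b_n$ becomes a product of twelve automorphisms, each of which is small for one of two topologies making the scale continuous.

Partition the odd primes into infinitely many infinite sets $P_1, P_2, \dots$. Call a set of odd primes {\it thin} if it meets each $P_j$ in a finite set. For an odd prime $\ell$, let
$$\Phi_\ell=1+X+\cdots+X^{\ell-1}, \qquad E_\ell=\FF_2[X]/(\Phi_\ell).$$
Note that $\Phi_\ell$ is prime to $X^m-1$ in $\FF_2[X]$ unless $\ell$ divides $m$. Let
$$M=V \oplus \bigoplus_\ell E_\ell,$$
topologized so that $V$ is open. Let $\cb$ consist of all the $x_j$ and $y_j$, together with a basis of each $E_\ell$. Every element of $M$ is uniquely a convergent sum of distinct elements of $\cb$.

Let $\Lambda_0$ be the group of those automorphisms of $M$ which, for some finite subset $F \subset \cb$, preserve the span of $F$ and fix $\cb \setminus F$ pointwise. Let $g_j$ act as multiplication by $X$ on $E_\ell$ for $\ell \in P_j$, and trivially on $V$ and on the other $E_\ell$. The $g_j$ commute with each other and normalize $\Lambda_0$. Let $\Lambda$ be the countable discrete group generated by $\Lambda_0$ and the $g_j$. Our group is
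$$G=M \rtimes \Lambda.$$
It is a second countable tdlc group. Extend $\a_0$ and $\b_n$ to $M$ by the identity on each $E_\ell$. Then $\b_n \in \Lambda_0$. Also $\a_0$ normalizes $\Lambda$, and so defines an automorphism of $G$. We let elements of $\Lambda$ act on $G$ by conjugation. By \eqref{moller} we still have $s(\a_0)=2$ and $s(\b_n\a_0)=1$ on $G$.

For a set $\Sigma$ of odd primes, put
$$M_\Sigma=V \oplus \bigoplus_{\ell \in \Sigma} E_\ell, \qquad E^\Sigma=\bigoplus_{\ell \notin \Sigma} E_\ell,$$
so that $M=M_\Sigma \oplus E^\Sigma$.

\begin{lemma}\label{thin}
For every $\g \in \Aut(G)$ there is a thin set $\Sigma(\g)$ such that $\g(M_\Sigma)=M_\Sigma$ and $\g(E^\Sigma)=E^\Sigma$ whenever $\Sigma \supset \Sigma(\g)$.
\end{lemma}

\begin{proof}
An open normal subgroup of $G$ contains $x_j$ for $j \ll 0$. As $\Lambda_0$ contains all transpositions of $\cb$, this subgroup contains $\cb$, and hence $M$. So $M$ is the smallest open normal subgroup of $G$, and $\g(M)=M$.

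Let $M'_\ell=V \oplus \bigoplus_{\ell' \neq \ell} E_{\ell'}$. It suffices to show that, for fixed $j$, all but finitely many $\ell \in P_j$ satisfy $\g(E_\ell)=E_\ell$ and $\g(M'_\ell)=M'_\ell$. Let $h$ be the image of $\g(g_j)$ in $\Lambda$. Since $M$ is abelian, $\g g_j \g\i=h$ as operators on $M$. For $\ell \in P_j$, the operator $\Phi_\ell(g_j)$ has kernel $E_\ell$ and image $M'_\ell$. Hence
$$\g(E_\ell)=\ker \Phi_\ell(h), \qquad \g(M'_\ell)=\im \Phi_\ell(h).$$

Write $h=fg$, where $f \in \Lambda_0$ and $g$ is a product of powers of the $g_i$. Choose a finite set $F \subset \cb$ for $f$ as above, and enlarge it so that it contains the basis of every $E_\ell$ that it meets. The span $M_1$ of $F$ is finite and $h$-stable. On the closed span of $\cb \setminus F$ the operator $h$ agrees with $g$.

Discard the finitely many $\ell$ for which $E_\ell \subset M_1$ or $\ell$ divides the order of $h|_{M_1}$. For the remaining $\ell \in P_j$, the operator $\Phi_\ell(h)$ preserves $E_\ell$ and $M'_\ell$, and is bijective on $M'_\ell$. Thus $\g(E_\ell) \subset E_\ell$ and $\g(M'_\ell) \supset M'_\ell$. Both inclusions are equalities, since $\g$ preserves finite dimensions and finite codimensions in $M$.
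\end{proof}

\begin{proof}[Proof of Theorem \ref{coarse}]
For a thin set $\Sigma$, define subgroups of $\Aut(G)$ by
\begin{align*}
A_\Sigma&=\{\b;\ \b(v)=v \text{ for all } v \in M_\Sigma\},\\
B_\Sigma&=\{\b;\ \b(v)-v \in E^\Sigma \text{ for all } v \in M\}.
\end{align*}
They decrease as $\Sigma$ grows, and a finite union of thin sets is thin. By Lemma \ref{thin}, $\g$ normalizes $A_\Sigma$ and $B_\Sigma$ if $\Sigma \supset \Sigma(\g)$. Therefore the sets $\cn \cap A_\Sigma$, with $\cn$ a Braconnier neighbourhood of $1$ and $\Sigma$ thin, form a base at $1$ of a group topology $\tau_1$. In the same way the sets $\cn \cap B_\Sigma$ define a group topology $\tau_2$.

We check that $s$ is continuous for both topologies. Let $\g \in \Aut(G)$ and $\Sigma=\Sigma(\g)$. If $\b \in A_\Sigma$, then $(\b\g)^n(U)=\g^n(U)$ for all $n \ge 1$. So $s(\b\g)=s(\g)$ by \eqref{moller}. Now let $\b \in B_\Sigma$, and let $\pi: M \to M_\Sigma$ be the projection along $E^\Sigma$. Then $\pi(\b\g)^n=\g^n\pi$ on $M$, and $\pi(U)=U$. Hence
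$$d((\b\g)^n(U),U) \ge d(\g^n(U),U),$$
and so $s(\b\g) \ge s(\g)$. By \eqref{usc}, equality holds if $\b$ also lies in a suitable Braconnier neighbourhood of $1$.

Finally, suppose that $s$ is continuous for a group topology $\tau$ contained in both $\tau_1$ and $\tau_2$. Choose a $\tau$-neighbourhood $\mathcal O$ of $1$ such that $s=2$ on $\mathcal O^{12}\a_0$. There are a compact set $C \subset G$ and a thin set $\Sigma$ such that $\mathcal O$ contains every element of $A_\Sigma \cup B_\Sigma$ that fixes $C$ pointwise. We may take $C=C_0C_1$, where $C_1 \subset \Lambda$ is finite and $C_0$ is generated by $U$ and finitely many elements of $\cb$.

Take large integers $n$ and $j$. Choose $\ell \in P_j \setminus \Sigma$, which is possible because $\Sigma$ is thin, and let $z \in \cb \cap E_\ell$. Let $D$ be the span of $x_n, y_{-n}, z$, and let $D'$ be the closed span of the rest of $\cb$. If $n$ and $j$ are large enough, then $C_0 \subset D'$, and each element of $C_1$ fixes $D$ pointwise and preserves $D'$. So the subgroup $GL(D) \subset \Lambda_0$, acting trivially on $D'$, centralizes $C$.

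For distinct $u,v \in \{x_n,y_{-n},z\}$, let $e(u,v) \in GL(D)$ send $v$ to $v+u$ and fix the other two basis vectors. If $\{u,v\}=\{x_n,y_{-n}\}$, then $e(u,z) \in A_\Sigma$ and $e(z,v) \in B_\Sigma$. Hence both lie in $\mathcal O$. Over $\FF_2$ we have
$$e(u,v)=\big(e(u,z)\,e(z,v)\big)^2, \qquad \b_n=e(u,v)\,e(v,u)\,e(u,v).$$
So $\b_n \in \mathcal O^{12}$. This contradicts $s(\b_n\a_0)=1$.
\end{proof}

\section{Proof of Theorem \ref{endo}}

Fix a subgroup $J \subset \Sym(3)$ of order $2$. Let
$$G=\prod_{j \le 0} J \ \times\ \bigoplus_{j \ge 1} \Sym(3) \ \times\ \bigoplus_{j \ge 1} \Sym(3),$$
where the first factor $Z$ is compact and open. We write an element of $G$ as $(u,v)$. Here $u=(u_j)_{j \in \ZZ}$ lists the coordinates in the first two factors, and $v=(v_j)_{j \ge 1}$ lists those in the third.

The centre of $G$ is $Z$. So every automorphism preserves $Z$ and has scale $1$. This proves (a).

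Define $\epsilon \in \End(G)$ by $\epsilon(u,v)=((u_{j-1})_j,1)$. Then $d(\epsilon^m(Z),Z)=2^m$, so $s(\epsilon)=2$ by \eqref{moller}. For $n \ge 1$ let $\delta_n \in \Aut(G)$ interchange $u_n$ and $v_n$. Each compact set is fixed pointwise by $\delta_n$ for large $n$. Hence $\delta_n \to 1$ in both topologies of (a). On the other hand, $\delta_n\epsilon$ maps the compact open subgroup
$$\{(u,v);\ u_j \in J \text{ for } j<n,\ u_j=1 \text{ for } j \ge n,\ v_n \in J,\ v_j=1 \text{ for } j \neq n\}$$
into itself. So $s(\delta_n\epsilon)=1$.

If a topology on $\End(G)$ induces one of the two topologies of (a), and composition is separately continuous for it, then $\delta_n\epsilon \to \epsilon$. Therefore $s$ is not continuous at $\epsilon$. This proves (b). \qed

\end{document}
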